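\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{$\bf (A_{\sigma})$}
\newcommand{\Hb}{$\bf (A_{b})$}
\newcommand{\head}[1]{\medskip\noindent$\blacktriangleright$ {\bf #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Critical moments and tail index of the modified diffusion bridge sampler under state-dependent volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
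\item{\sc Abstract:} The modified diffusion bridge of Durham and Gallant is an importance sampler for transition densities and conditioned diffusions. Stramer and Yan proved that, for constant volatility, the variance of its weight is bounded in the number $N$ of time steps, and they conjectured that their analysis extends to other equations. We determine how far it extends, for Lipschitz, uniformly elliptic volatility in any dimension. The answer is given by the best constants $\rho\ge\rho_c\ge1$ in a discrete and a continuous inequality of Hardy type. The $p$-th moment of the weight is bounded in $N$ if $p<\rho/(\rho-1)$, and grows at least exponentially if $p>\rho/(\rho-1)$. The tail index of the weight, and of its continuous-time limit due to Delyon and Hu, is $\rho_c/(\rho_c-1)$. When $\rho_c>1$, the Monte Carlo error with $M$ paths is of exact order $M^{-1/\max(2,\rho_c)+o(1)}$ in probability.
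\item{\sc Keywords:} Diffusion bridge, importance sampling, simulated likelihood, Euler scheme, Hardy inequality, a priori estimates.
\item{\sc MSC 2020:} 65C05, 65C30, 60H35, 60F10, 62M05.
\end{description}

\section{Introduction}

\head{Framework.}
Let $X$ be the $\R^d$-valued diffusion
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,\qquad a:=\sigma\sigma^\top .
\]
Likelihood inference from discrete observations requires the density of $X_T$ at a given point $v$. We place the origin at $v$. Following Pedersen \cite{Ped95}, one replaces this density by the density $\phi_N$ of the Euler scheme with step $h:=T/N$, and computes $\phi_N$ by simulation. A standard sampler for this purpose is the \emph{modified diffusion bridge} of Durham and Gallant \cite{DG02}; see \cite{WGBS17} for a survey of its variants. If positions are indexed by the number $m$ of steps that remain, it reads
\begin{equation}\label{eq:mdb}
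Y_N=x,\qquad Y_{m-1}=\frac{m-1}{m}\,Y_m+\zeta_m,\qquad \zeta_m:=\sqrt{h\,\frac{m-1}{m}}\;\sigma(Y_m)\,\xi_m ,
\end{equation}
for $m=N,\dots,1$, where the $\xi_m$ are independent standard Gaussian vectors. In particular $Y_0=0$. Let $q_m(y,\cdot)$, $m\ge2$, be the transition density of \eqref{eq:mdb}, and let $k_h(y,\cdot)$ be the Gaussian density with mean $y+hb(y)$ and covariance $ha(y)$. The importance weight
\begin{equation}\label{eq:w}
w_N:=\frac{\prod_{m=1}^N k_h(Y_m,Y_{m-1})}{\prod_{m=2}^N q_m(Y_m,Y_{m-1})}
\end{equation}
has mean $\phi_N$. The estimator $\hat\phi_{N,M}$ is the average of $M$ independent copies of $w_N$.

Since $N$ must be large to remove the bias, the behaviour of $w_N$ as $N\to\infty$ decides the cost of the method. For constant $\sigma$ and smooth bounded $b$, Stramer and Yan \cite{SY07} proved that the variance of $w_N$ is bounded in $N$, which leads to the allocation $M\asymp N^2$. They conjectured that their analysis extends to other equations under regularity conditions. The recent preprint \cite[Proposition 5.6 and the discussion after it]{SDE26}, which also records this conjecture, shows that some restriction is needed. It gives examples with multiplicative noise in which the variance is infinite, both for $w_N$ with $N\ge4$ and for the continuous-time sampler of Delyon and Hu \cite{DH06}. To our knowledge, no criterion separating the two behaviours was known, nor was the rate of convergence of $\hat\phi_{N,M}$ when the variance is unbounded. This paper provides both.

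\head{Summary of results.}
Write $|u|_y^2:=u^\top a(y)^{-1}u$. A \emph{discrete loop} is a non-zero, finitely supported sequence $(y_m)_{m\ge0}$ in $\R^d$ with $y_0=0$. Its actions under the Euler scheme and under the sampler are
\[
I:=\frac12\sum_{m\ge1}|y_{m-1}-y_m|^2_{y_m},\qquad
J:=\frac12\sum_{m\ge2}\frac{m}{m-1}\Big|y_{m-1}-\frac{m-1}{m}y_m\Big|^2_{y_m}.
\]
A \emph{continuous loop} is a non-zero Lipschitz path $\gamma:[0,\infty)\to\R^d$ with bounded support and $\gamma(0)=0$. Its actions are
\[
I_c:=\frac12\int_0^\infty|\gamma'(\tau)|^2_{\gamma(\tau)}\,d\tau,\qquad
J_c:=\frac12\int_0^\infty\Big|\gamma'(\tau)-\frac{\gamma(\tau)}{\tau}\Big|^2_{\gamma(\tau)}d\tau .
\]
Taking suprema over loops, with the convention $1/0=\infty$, we set
\begin{equation}\label{eq:rho}
\rho:=\sup\frac JI,\qquad \rho_c:=\sup\frac{J_c}{I_c},\qquad p_*:=\frac{\rho}{\rho-1},\qquad p_c:=\frac{\rho_c}{\rho_c-1}.
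\end{equation}
One has $1\le\rho_c\le\rho<\infty$. These numbers depend only on $a$ and on the end point. They do not depend on $x$, $T$ or $b$, and they are unchanged if $a$ is multiplied by a constant.

The first result, Theorem \ref{thm:mom}, is the dichotomy
\[
\sup_N\E[w_N^p]<\infty\quad\text{if }1\le p<p_*,\qquad\qquad
\liminf_{N\to\infty}\frac1N\log\E[w_N^p]>0\quad\text{if }p>p_* .
\]
Thus the variance is bounded in $N$ when $\rho<2$, and is at least exponentially large when $\rho>2$.

Moments may be dominated by exponentially rare paths which no simulation will produce. The second result, Theorem \ref{thm:tail}, describes the tail at the levels that a simulation does reach:
\[
\P(w_N>t)=t^{-p_c+o(1)}\qquad\text{as }t\to\infty\text{ with }\log t=o(N).
\]
By Corollary \ref{cor:dh}, $p_c$ is also the tail index of the Delyon--Hu weight.

The third result, Theorem \ref{thm:mc}, is the rate of the estimator. If $\rho_c>1$, $M\to\infty$ and $\log M=o(N)$, then, in probability,
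\[
|\hat\phi_{N,M}-\phi_N|=M^{-1/\max(2,\rho_c)+o(1)} .
\]
If $\rho_c<2$ the error is $O_\P(M^{-1/2})$, even when the variance explodes.

The main work lies in the upper bounds. We turn the inequality $J\le\rho I$ into a storage function in the sense of Willems \cite{Wil72}. We then smooth this function at the diffusive scale, in the spirit of Krylov's shaking of coefficients \cite{Kry00}, and obtain a supermartingale up to a polynomial factor. This factor is removed by decomposing according to the last time at which the path is far from the origin. The use of subsolutions to control importance sampling variances is due to Dupuis and Wang \cite{DW07}. The lower bounds use the classical change of measure of large deviations theory. That an atypical path can dominate the variance of a natural sampler was shown, for other problems, by Glasserman and Wang \cite{GW97}.

\head{Contributions to simulated likelihood.}
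Proposition \ref{prop:values} makes the criterion explicit in two directions. First, suppose that $\Sigma\le a(\cdot)\le\kappa\Sigma$ for a constant positive definite matrix $\Sigma$. Then $\rho\le\kappa$. So the variance is bounded in $N$ whenever $\kappa<2$, in any dimension and for any Lipschitz constant of $\sigma$. The number $2$ is optimal: for every $\kappa>2$ there is a smooth scalar example with $\rho_c>2$.

Second, a drop of the volatility along a single ray forces $\rho_c$ to be large. Return to the original coordinates and take $d=1$, $v>0$, $k>1$. If $a(y)=\sigma_0^2y^2$ on $[v/k,v]$, as for geometric Brownian motion, then $\rho_c\ge k$. If $a(y)=\sigma_0^2y$ on $[v/k,v]$, as for the square-root model, then $\rho_c\ge(k-1)/\log k$, which exceeds $2$ for $k\ge4$. This holds for every uniformly elliptic Lipschitz extension of $a$, however small $\sigma_0$ and $T$ are.

For smooth coefficients the bias of $\phi_N$ is $O(1/N)$ \cite{BT96}. By Theorem \ref{thm:mc}, when $\rho_c>1$ the Monte Carlo error matches this order for
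\[
M=N^{\max(2,\rho_c)+o(1)} .
\]
The rule $M\asymp N^2$ therefore remains valid if $\rho_c<2$ and fails if $\rho_c>2$.

\head{Remarks on extensions.}
We do not decide the finiteness of the moments at the critical values $p=p_*$ and $p=p_c$. In particular, boundedness of the variance when $\rho=2$ remains open, although the exponent in Theorem \ref{thm:mc} is obtained in that case too. The results are asymptotic, and do not say how large $M$ must be before the heavy tail is felt. Degenerate diffusion matrices and the guided proposals of \cite{SMZ17} are not treated.

\subsection{Notation and conventions}
\head{Constants.} The letters $C$ and $c$ denote positive constants whose values may differ between occurrences. They may depend on $d,T,x,b,\sigma$ and on exponents and auxiliary parameters already fixed. They never depend on $N$, on a time index or on a spatial variable. We write $\|\cdot\|_r$ for the norm of $L^r(\P)$.

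\head{Time.} We take $N\ge2$. The chain \eqref{eq:mdb} runs in the direction of decreasing $m$, and martingale properties refer to that direction. Since $Y_0=0$, a function of $(y,z)$ with index $m=1$ is evaluated only at $z=0$. Terms with denominator $m-1$ are omitted when $m=1$. Limits as $N\to\infty$ may be taken along any subsequence.

\head{Increments.} We set $V_m(y,z):=(z-y,\,y/m)\in\R^{2d}$ and $D_m(y,z):=|V_m(y,z)|^2$. Along a sequence $(y_m)$, a function with index $m$ written without arguments is evaluated at $(y_m,y_{m-1})$.

\subsection{Assumptions}
The following are in force throughout.
\begin{enumerate}
\item[\Hs] The map $\sigma:\R^d\to\R^{d\times d}$ is Lipschitz, and $\lambda\,\mathrm{Id}\le a\le\mu\,\mathrm{Id}$ for some $0<\lambda\le\mu<\infty$.
\item[\Hb] The map $b:\R^d\to\R^d$ is bounded and measurable.
\end{enumerate}
A linear change of coordinates preserves these assumptions, multiplies $w_N$ by a constant, and leaves $\rho$ and $\rho_c$ unchanged. Except in Proposition \ref{prop:values} and Remark \ref{rem:ex}, we therefore assume that $a(0)=\mathrm{Id}$. The matrix $B(y):=a(y)^{-1}-\mathrm{Id}$ is then Lipschitz in $y$, and $|B(y)|\le C\min(1,|y|)$.

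\section{Key preliminary results}

\subsection{An expression for the weight}
Put $j_1:=0$ and
\[
j_m(y,z):=\frac{m}{2(m-1)}\Big|z-y+\frac ym\Big|_y^2\quad(m\ge2),\qquad
r_m(y,z):=\frac{z^\top B(y)z}{2(m-1)}-\frac{y^\top B(y)y}{2m}.
\]
Expanding the square gives, for $m\ge1$,
\begin{equation}\label{eq:id}
j_m(y,z)-\frac12|z-y|_y^2=r_m(y,z)+\frac{|z|^2}{2(m-1)}-\frac{|y|^2}{2m}.
\end{equation}
Hence $\sum_mj_m=J$ and $\sum_mr_m=J-I$ along every discrete loop. With $\Delta=z-y$, $B=B(y)$ and $m\ge2$,
\[
r_m(y,z)=\frac{\Delta^\top B\Delta}{2(m-1)}+\frac{m}{m-1}\,\Delta^\top B\,\frac ym+\frac{m}{2(m-1)}\Big(\frac ym\Big)^{\!\top}B\,\frac ym .
\]
So $r_m$ and $j_m$ are quadratic forms in $V_m$. Their matrices are bounded and Lipschitz in $y$, uniformly in $m\ge1$. For $m\ge3$, the matrices of index $m$ and $m-1$ differ by $O(1/m)$. Moreover
\begin{equation}\label{eq:rsmall}
|r_m(y,z)|\le C\min(1,|y|)\,D_m(y,z).
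\end{equation}

The next formula is a discrete counterpart of the computation in \cite[Section 4]{DH06}.

\begin{lemma}\label{lem:w}
We have $w_N=(2\pi T)^{-d/2}e^{-|x|^2/(2T)}\det a(Y_1)^{-1/2}\,e^{S+G}$, where
\[
S:=\frac1h\sum_{m=1}^Nr_m(Y_m,Y_{m-1}),\qquad
G:=\sum_{m=1}^N\Big\{b(Y_m)^\top a(Y_m)^{-1}(Y_{m-1}-Y_m)-\frac h2|b(Y_m)|^2_{Y_m}\Big\}.
\]
\end{lemma}
\begin{proof}
The normalising constants in \eqref{eq:w} contribute
\[
(2\pi h)^{-d/2}\det a(Y_1)^{-1/2}\prod_{m=2}^N\Big(\frac{m-1}{m}\Big)^{d/2}=(2\pi T)^{-d/2}\det a(Y_1)^{-1/2}.
\]
The exponents contribute $G+h^{-1}\sum_m\{j_m-\frac12|Y_{m-1}-Y_m|^2_{Y_m}\}$. Apply \eqref{eq:id} and telescope.
\end{proof}

Inserting \eqref{eq:mdb} in the definition of $r_m$ gives, with $B=B(Y_m)$,
\begin{equation}\label{eq:rexp}
r_m(Y_m,Y_{m-1})=-\frac{Y_m^\top BY_m}{2m^2}+\frac{Y_m^\top B\zeta_m}{m}+\frac{\zeta_m^\top B\zeta_m}{2(m-1)} .
\end{equation}

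\subsection{Estimates on the sampler}
\begin{lemma}\label{lem:Y}
Let $r\ge1$, $\delta>0$ and $1\le n\le N$. Then
\begin{enumerate}
\item[(i)] $\|Y_n\|_r\le C\sqrt{nh}$ and $\E[e^{rG}]\le C$;
\item[(ii)] $\P(\max_m|Y_{m-1}-Y_m|>\delta)\le Ce^{-cN}$;
\item[(iii)] $\P\big(|Y_m|>(mh)^{2/5}\text{ for some }n\le m\le\min(2n,N)\big)\le C\exp(-c(nh)^{-1/5})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:mdb}, $Y_m/m=x/N+\sum_{k=m+1}^N\zeta_k/(k-1)$ for $m\ge1$. The $k$-th term is conditionally centred Gaussian, with covariance at most $\mu h\,\mathrm{Id}/(k(k-1))$. The exponential maximal inequality, applied to each coordinate, gives
\begin{equation}\label{eq:max}
\P\Big(\max_{n\le m\le N}\Big|\frac{Y_m}{m}-\frac xN\Big|\ge u\Big)\le2d\exp\Big(-\frac{nu^2}{2d\mu h}\Big),\qquad u>0 .
\end{equation}
In particular $|Y_n|/\sqrt{nh}$ has sub-Gaussian tails, uniformly in $n$ and $N$. This proves the first bound in (i). Next,
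\[
G\le C\sum_m\sqrt{\frac hm}\;\frac{|Y_m|}{\sqrt{mh}}+\sum_mb(Y_m)^\top a(Y_m)^{-1}\zeta_m .
\]
Since $\sum_m\sqrt{h/m}\le2\sqrt T$, Jensen's inequality bounds the exponential moments of the first sum. The second sum is a martingale with conditionally Gaussian increments and bounded total variance. The Cauchy--Schwarz inequality completes (i).

For (ii), use $|Y_{m-1}-Y_m|\le|Y_m|/m+|\zeta_m|$. Bound the first term by \eqref{eq:max} with $n=1$, and the second by a union bound.

For (iii), let $\tau=nh$. We may assume that $\tau$ is so small that $|x|/N\le\tau^{2/5}/(4n)$, since otherwise the bound holds for large $C$. Then \eqref{eq:max} applies with $u=\tau^{2/5}/(4n)$.
\end{proof}

Close to the origin, the terms of $S$ have all exponential moments.

\begin{lemma}\label{lem:good}
For every $\vartheta>0$ there is $\tau_0\in(0,\min(1,T))$ such that $\E[e^{\vartheta\tilde S_n}]\le C$ whenever $nh\le\tau_0$, where
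\[
\tilde S_n:=\frac1h\sum_{m=1}^nr_m(Y_m,Y_{m-1})\,\1_{\{|Y_m|\le(mh)^{2/5}\}} .
\]
\end{lemma}
\begin{proof}
Let $\tau=mh\le1$ and $|Y_m|\le\tau^{2/5}$. By \eqref{eq:rexp},
\[
\frac{r_m}{h}\le\frac{C\tau^{1/5}}{m}+\ell\cdot\xi_m+\frac{C\tau^{2/5}}{m}|\xi_m|^2,\qquad |\ell|^2\le\frac{C\tau^{3/5}}{m},
\]
where $\ell$ is a function of $Y_m$. For small $\tau$, \eqref{eq:gauss} bounds the conditional expectation of $e^{\vartheta r_m/h}$ by $\exp(C\tau^{1/5}/m)$. Condition successively, and use $\sum_{m\le n}(mh)^{1/5}/m\le5(nh)^{1/5}$.
\end{proof}

\subsection{The constants $\rho$ and $\rho_c$}
The integrands of $I_c$ and $J_c$ are bounded. Cutting a loop off near $\tau=0$ and mollifying it therefore shows that $\rho_c$ is also the supremum over smooth loops with compact support in $(0,\infty)$. For such a loop, Riemann sums give
\begin{equation}\label{eq:riemann}
nI\to I_c\quad\text{and}\quad nJ\to J_c\qquad\text{for }y_m=\gamma(m/n),\ n\to\infty .
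\end{equation}

\begin{proposition}\label{prop:values}
\begin{enumerate}
\item[(i)] If $\Sigma\le a(\cdot)\le\kappa\Sigma$ for a positive definite matrix $\Sigma$, then $1\le\rho_c\le\rho\le\kappa$.
\item[(ii)] For all $y,z\neq0$,
\[
\rho_c\ge\frac{|y|_y^2}{\int_0^1|y|^2_{sy}\,ds},\qquad\qquad
\rho\ge\frac{|z|_y^2+|z-y|_y^2}{|z|_z^2+|z-y|_y^2}.
\]
\item[(iii)] Let $d=1$. Then $\rho=1$ if and only if $a$ is constant. Moreover, $\rho_c=1$ if and only if
\[
H(y):=\frac{y^2}{a(y)}-2\int_0^y\frac{z\,dz}{a(z)}\le0\qquad\text{for all }y.
\]
In particular $\rho_c>1$ if $a'(0)$ exists and is not zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For a constant diffusion matrix, $J=I$ by \eqref{eq:id} in coordinates where this matrix is the identity, and $J_c=I_c$ by \eqref{eq:riemann}. Comparison with $\Sigma$ gives $J\le\kappa I$. The inequality $\rho_c\le\rho$ follows from \eqref{eq:riemann}. The loops $\eps\gamma$ with $\eps\to0$ give $\rho_c\ge1$.

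(ii) Let $\gamma(\tau)=\min(\tau,1)y$ on $[0,R]$, and let $\gamma$ return linearly to $0$ on $[R,2R]$. As $R\to\infty$, $2I_c\to\int_0^1|y|_{sy}^2ds$ and $2J_c\to|y|_y^2$. For the second bound take $y_1=z$ and $y_m=y$ for $2\le m\le R$, with the same return to $0$. Then $2I\to|z|_z^2+|z-y|_y^2$ and
\[
2J\to2\big|z-\tfrac12y\big|_y^2+\tfrac12|y|_y^2=|z|_y^2+|z-y|_y^2 .
\]

(iii) If $\rho=1$, then (ii) gives $a(z)\le a(y)$ for all $y,z\ne0$, so $a$ is constant. The converse is in (i). Next, integration by parts gives
\[
J_c-I_c=\frac12\int_0^\infty H(\gamma(\tau))\,\tau^{-2}\,d\tau .
\]
So $\rho_c=1$ if $H\le0$. If $H(y)>0$, the integral is positive for a loop that equals $y$ on $[1,2]$ and vanishes outside a slightly larger interval. Finally $H(y)=\frac13(1/a)'(0)\,y^3+o(y^3)$ as $y\to0$.
\end{proof}

\begin{remark}\label{rem:ex}
Let $d=1$. Take a smooth $a$ with values in $[1,\kappa]$, with $a(1)=1$ and with $a=\kappa$ outside a small neighbourhood of $1$. By (ii), $\rho_c$ is as close to $\kappa$ as we wish, so the bound in (i) is optimal. The first bound in (ii) also gives the two examples of the introduction.

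The two constants can differ. Let $a$ be even and non-decreasing in $|y|$, with $a(1)=1$ and $a(5/4)=4$. Then $H\le0$, so $\rho_c=1$. On the other hand, (ii) with $y=1$ and $z=5/4$ gives $\rho\ge104/29>2$.
\end{remark}

To treat $\rho$ and $\rho_c$ together, we allow a penalty on large steps. For $\Lambda\ge0$ and $\delta>0$, let
\[
\Pi_m(y,z):=\Lambda\,\chi(|z-y|)\,D_m(y,z),\qquad \chi(s):=\min\{1,(s/\delta-1)_+\}.
\]

\begin{definition}
The triple $(p,\Lambda,\delta)$ is \emph{coercive} if there is $c_0>0$ such that, along every discrete loop,
\begin{equation}\label{eq:coer}
\sum_m(pr_m-j_m-\Pi_m)\le-2c_0\sum_mD_m .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:coer}
If $1<p<p_*$, then $(p,0,1)$ is coercive. If $1<p<p_c$, then $(p,\Lambda,\delta)$ is coercive for some $\Lambda$ and $\delta$.
\end{lemma}
\begin{proof}
We have $\sum_m(pr_m-j_m)=(p-1)J-pI$. Hardy's inequality \eqref{eq:hardy} gives $\sum_mD_m\le10\mu I$. The first claim follows, because $p<p_*$ means that $p-(p-1)\rho>0$.

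For the second claim, let $\gamma$ interpolate the loop linearly at the integers, and put $\Delta_m=y_{m-1}-y_m$. On $(m-1,m)$ we have $\gamma'=-\Delta_m$ and
\[
\tau\gamma'(\tau)-\gamma(\tau)=-m\Big(y_{m-1}-\frac{m-1}my_m\Big).
\]
So, if $a(\gamma(\tau))$ is replaced by $a(y_m)$ on each such interval, then $I_c$ and $J_c$ become exactly $I$ and $J$. This replacement changes $a^{-1}$ by at most $C\min(1,|\Delta_m|)$. Therefore
\[
|I-I_c|+|J-J_c|\le C\sum_m\big(2\delta+\chi(|\Delta_m|)\big)D_m ,
\]
where $C$ does not depend on $\delta$. Since $\theta:=p-(p-1)\rho_c>0$, we obtain
\[
(p-1)J-pI\le-\theta I+C'\sum_m\big(2\delta+\chi(|\Delta_m|)\big)D_m ,
\]
where $C'$ does not depend on $\delta$ either. Take $\Lambda=C'$ and $\delta$ small.
\end{proof}

\section{A priori estimates below the critical exponents}
In this section $(p,\Lambda,\delta)$ is a fixed coercive triple with $p>1$. Let
\[
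f_m:=pr_m-j_m-\Pi_m+c_0D_m .
\]
This is a quadratic form in $V_m$ whose matrix is bounded and Lipschitz in $(y,z)$, uniformly in $m$. Since $|V_{m-1}-V_m|\le|V_m|/(m-1)$, we have
\begin{equation}\label{eq:f}
|f_m|\le CD_m\quad(m\ge1),\qquad\qquad|f_{m-1}-f_m|\le CD_m/m\quad(m\ge3).
\end{equation}

\subsection{The storage function}
Define $U_0(0):=0$ and, for $m\ge1$,
\[
U_m(y):=\sup\Big\{\sum_{k=1}^mf_k(y_k,y_{k-1})\ :\ y_m=y,\ y_0=0\Big\}.
\]
The function $U_m$ is lower semicontinuous, hence measurable. By its definition,
\begin{equation}\label{eq:dpp}
U_m(y)\ge f_m(y,z)+U_{m-1}(z).
\end{equation}

\begin{lemma}\label{lem:U}
For $m\ge1$,
\begin{equation}\label{eq:Ubd}
-C\min(1,|y|)\frac{|y|^2}m\le U_m(y)\le C\frac{|y|^2}{m}.
\end{equation}
For $m\ge8$, $R>0$ and $|y|,|y'|\le R$,
\begin{equation}\label{eq:Ulip}
|U_m(y)-U_m(y')|\le C\Big(\frac{R\,|y-y'|}{m}+\frac{R^2}{m^2}\Big).
\end{equation}
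\end{lemma}
\begin{proof}
Extend a path with $y_m=y$ to a loop, by $y_k=(2m-k)_+\,y/m$ for $k>m$. The added steps have $\sum_{k>m}D_k\le2|y|^2/m$. By \eqref{eq:coer} and \eqref{eq:f},
\begin{equation}\label{eq:ext}
\sum_{k\le m}f_k\le-c_0\sum_{k\le m}D_k+C|y|^2/m .
\end{equation}
This gives the upper bound in \eqref{eq:Ubd}. On the straight path $y_k=ky/m$ we have $j_k=0$ and $D_k=2|y|^2/m^2$. Also $|r_k|+\Pi_k\le C\min(1,|y|)D_k$ on this path, by \eqref{eq:rsmall}. This gives the lower bound. By \eqref{eq:ext} the supremum defining $U_m(y)$ is attained, and every maximiser satisfies $\sum_{k\le m}D_k\le C|y|^2/m$.

Now let $m\ge8$ and take a maximiser for $U_m(y')$. By averaging, there is $k\in[m/2,m-1]$ with $D_k+D_{k+1}\le C|y'|^2/m^2$. Delete the point $y_k$ and lower the indices above $k$ by one. The result is a path of $m-1$ steps starting from $y'$. The merged step satisfies $D_k(y_{k+1},y_{k-1})\le4(D_k+D_{k+1})$. By \eqref{eq:f}, the shift of indices changes the remaining terms by at most $Cm^{-1}\sum_lD_l$ in total. Hence
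\[
U_{m-1}(y')\ge U_m(y')-C|y'|^2/m^2 .
\]
Combining this with \eqref{eq:dpp} for $z=y'$, and then exchanging $y$ and $y'$, we get
\[
|U_m(y)-U_m(y')|\le C\big(|y-y'|^2+R^2/m^2\big).
\]
For $y\neq y'$, apply this bound to the $\lceil m|y-y'|/R\rceil$ equal pieces of the segment $[y,y']$ and sum. This proves \eqref{eq:Ulip}.
\end{proof}

Let $\psi$ be a smooth probability density supported in the unit ball. For $\eta\in(0,1]$, set
\[
\eps_m:=\eta\sqrt{mh},\qquad \bar U_m(y):=\int U_m(y+\eps_me)\,\psi(e)\,de,\qquad \bar U_0(0):=0 .
\]

\begin{lemma}\label{lem:moll}
There is $\eta>0$, independent of $N$, such that for $1\le m\le N$,
\begin{equation}\label{eq:super}
(pr_m-\Pi_m)(y,z)+\bar U_{m-1}(z)-\bar U_m(y)\le j_m(y,z)-\frac{c_0}2D_m(y,z)+\frac{Ch}{m}.
\end{equation}
\end{lemma}
\begin{proof}
Let $y'=y+\eps_me$ and $z'=z+\eps_{m-1}e$, with $|e|\le1$. Passing from $(y,z)$ to $(y',z')$ changes the matrix of $f_m$ by at most $C\eta\sqrt T$. It changes $V_m$ by at most $2\eta\sqrt{h/m}$, because $\eps_m-\eps_{m-1}\le\eta\sqrt{h/m}=\eps_m/m$. Therefore
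\[
|f_m(y',z')-f_m(y,z)|\le C\eta\,\big(D_m(y,z)+h/m\big),
\]
where $C$ does not depend on $\eta$. Choose $\eta$ with $C\eta\le c_0/2$. Write \eqref{eq:dpp} at $(y',z')$ and integrate against $\psi(e)\,de$.
\end{proof}

\subsection{Exponential estimates}
We fix $\eta$ as in Lemma \ref{lem:moll}. Integrating \eqref{eq:super} directly against the law of one step loses a constant factor, and hence a factor $C^N$ in total. The next lemma reduces the loss to $e^{C/m}$ per step.

\begin{lemma}\label{lem:step}
Let $1\le m\le N$ and $y\in\R^d$. Put $\hat y:=\frac{m-1}my$ and $z(\xi):=\hat y+\sqrt{h(m-1)/m}\,\sigma(y)\xi$. If $\xi$ is standard Gaussian, then
\[
\E\exp\Big(\frac1h\big\{(pr_m-\Pi_m)(y,z(\xi))+\bar U_{m-1}(z(\xi))-\bar U_m(y)\big\}\Big)\le e^{C/m}.
\]
\end{lemma}
\begin{proof}
For $m=1$ this follows at once from \eqref{eq:super}. Let $m\ge2$, and put $u:=|y|/(m\sqrt h)$. Then
\[
j_m(y,z(\xi))=h|\xi|^2/2,\qquad D_m(y,z)=hu^2+|z-y|^2 .
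\]

\smallskip\noindent{\bf Step 1. Large $u$ or small $m$.}
By \eqref{eq:super}, the expectation is at most
\[
e^{C/m-c_0u^2/2}\,(2\pi)^{-d/2}\int e^{-c_0|z(\xi)-y|^2/(2h)}\,d\xi\le C_1e^{-c_0u^2/2}.
\]
Fix $K\ge1$ with $C_1e^{-c_0K^2/2}\le1$. The lemma then holds if $u\ge K$. It also holds if $m\le m_0$, for any fixed $m_0$. From now on $u\le K$ and $m>m_0\ge9$. We enlarge $m_0$ finitely many times, and the constants in Steps 2 and 3 do not depend on it.

\smallskip\noindent{\bf Step 2. A second order expansion.}
Let $\eps:=\eps_{m-1}$ and $R:=|y|+2\eps$. For large $m_0$ we have $|y|/m\le K\sqrt h\le\eps$, and so $R/m\le3\eps$. By \eqref{eq:Ulip}, the oscillation of $U_{m-1}$ on the ball of centre $\hat y$ and radius $2\eps$ is at most $CR\eps/m$. Differentiating the mollifier gives
\[
|\nabla\bar U_{m-1}|\le\frac{CR}m,\qquad|\nabla^2\bar U_{m-1}|\le\frac{CR}{m\eps}\qquad\text{on }\{|z-\hat y|\le\eps\}.
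\]
If $s:=|z-\hat y|\ge\eps$, then \eqref{eq:Ulip} with radius $R+s$ gives
\[
|\bar U_{m-1}(z)-\bar U_{m-1}(\hat y)|\le\frac{C(R+s)s}m\le\frac{CRs^2}{m\eps}.
\]
In both cases, the first order Taylor remainder of $\bar U_{m-1}$ at $\hat y$ is at most $CR|z-\hat y|^2/(m\eps)$. Note that
\[
\frac Rm\le\sqrt h\Big(u+\frac2{\sqrt m}\Big),\qquad\frac{R}{m\eps}\le C\Big(\frac1m+\frac u{\sqrt m}\Big).
\]
The map $z\mapsto r_m(y,z)$ is quadratic, with Hessian $B(y)/(m-1)$ and with gradient $B(y)y/m$ at $\hat y$. Consequently the function
\[
F(\xi):=h^{-1}\big\{pr_m(y,z(\xi))+\bar U_{m-1}(z(\xi))-\bar U_m(y)\big\}
\]
satisfies, for all $\xi$ and with $\ell:=\nabla F(0)$,
\begin{equation}\label{eq:taylor}
|F(\xi)-F(0)-\ell\cdot\xi|\le\beta|\xi|^2,\qquad|\ell|\le C,\qquad\beta:=C\Big(\frac1m+\frac u{\sqrt m}\Big).
\end{equation}

\smallskip\noindent{\bf Step 3. The Gaussian integral.}
For large $m_0$ we have $\beta\le1/4$. Since $h\le T/m_0$, we also have $|z(\ell)-y|\le C\sqrt h\le\delta$ for large $m_0$. So $\Pi_m(y,z(\ell))=0$, and \eqref{eq:super} gives
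\[
F(\ell)\le|\ell|^2/2-c_0u^2/2+C/m .
\]
On the other hand, $F(\ell)\ge F(0)+|\ell|^2-C\beta$ by \eqref{eq:taylor}. We combine these two bounds with \eqref{eq:taylor} and \eqref{eq:gauss}:
\[
\log\E e^{F(\xi)}\le F(0)+\frac{|\ell|^2}2+C\beta\le\frac Cm+\frac{Cu}{\sqrt m}-\frac{c_0u^2}{2}\le\frac Cm .
\]
As $\Pi_m\ge0$, the lemma follows.
\end{proof}

Let $\Omega_N$ be the event that $\Pi_m(Y_m,Y_{m-1})=0$ for all $m$. It is the whole space if $\Lambda=0$. In every case, Lemma \ref{lem:Y}(ii) gives
\begin{equation}\label{eq:Omega}
\P(\Omega_N^c)\le Ce^{-cN}.
\end{equation}

\begin{proposition}\label{prop:apriori}
If $(p,\Lambda,\delta)$ is coercive and $1\le r<p$, then $\sup_N\E[w_N^r\1_{\Omega_N}]<\infty$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:w}, Lemma \ref{lem:Y}(i) and H\"older's inequality, it suffices to bound $\E[e^{rS}\1_{\Omega_N}]$ for every $r\in[1,p)$. For $0\le n<N$, let $\bar n:=\max(n,1)$ and
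\[
\mathcal E_n:=\exp\Big(\frac1h\Big\{\sum_{m=n+1}^N(pr_m-\Pi_m)(Y_m,Y_{m-1})+\bar U_n(Y_n)\Big\}\Big).
\]
By \eqref{eq:Ubd}, $\bar U_N(x)\le Ch$. Lemma \ref{lem:step} and successive conditioning therefore give
\begin{equation}\label{eq:poly}
\E[\mathcal E_n]\le C\exp\Big(C\sum_{m=n+1}^N\frac1m\Big)\le C(\bar nh)^{-C}.
\end{equation}

Define $q$ by $1/q=1-r/p$, and take $\tau_0$ from Lemma \ref{lem:good} with $\vartheta=2qr$. Let $\nu$ be the smallest $m\ge1$ such that $mh>\tau_0$ or $|Y_m|>(mh)^{2/5}$. Since $\tau_0<T$, we have $\nu\le N$. The probability space is partitioned by the events
\[
\mathcal A_0:=\{\nu=1\},\qquad \mathcal A_n:=\{n<\nu\le2n\}\quad\text{for }n=1,2,4,\dots\text{ with }nh\le\tau_0 .
\]
They satisfy
\[
\P(\mathcal A_n)\le C\exp(-c(\bar nh)^{-1/5}).
\]
This follows from Lemma \ref{lem:Y}(iii) if $2\bar nh\le\tau_0$, and holds for large $C$ otherwise.

On $\mathcal A_n$ we have $|Y_m|\le(mh)^{2/5}$ for all $m\le n$. So the first $n$ terms of $S$ sum to $\tilde S_n$. Moreover, for $n\ge1$, the lower bound in \eqref{eq:Ubd} gives
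\[
\bar U_n(Y_n)\ge-C(nh)^{6/5}/n\ge-Ch\qquad\text{on }\mathcal A_n .
\]
Hence $e^{rS}\le C\,\mathcal E_n^{r/p}e^{r\tilde S_n}$ on $\mathcal A_n\cap\Omega_N$. We apply H\"older's inequality with exponents $p/r$, $2q$ and $2q$, and then use \eqref{eq:poly} and Lemma \ref{lem:good}:
\[
\E[e^{rS}\1_{\Omega_N\cap\mathcal A_n}]\le C(\bar nh)^{-C}\exp(-c(\bar nh)^{-1/5})\le C\bar nh .
\]
The sum of these bounds over $n=0$ and the dyadic $n\le\tau_0/h$ is bounded uniformly in $N$.
\end{proof}

\section{Moments and tails of the weight}
All the lower bounds come from one lemma. It shows that a loop traversed shortly before the terminal time produces a large weight.

\begin{lemma}\label{lem:lower}
Fix $K\ge1$. Let $n=n_N\ge1$ be real numbers with $s:=nh\to0$. For each $N$, let $(\gamma_m)$ be a discrete loop supported in $[n/K,Kn]$, with $|\gamma_{m-1}-\gamma_m|\le K/n$ for all $m$. Suppose that the actions of these loops satisfy $nI\to I_\infty$ and $nJ\to J_\infty$. Then, for every $\epsilon>0$ and all large $N$,
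\[
\P\big(s\log w_N\ge J_\infty-I_\infty-\epsilon\big)\ge e^{-(J_\infty+\epsilon)/s}.
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of integers in $[n/K,Kn+1]$. We take $N>Kn+1$, so that $\gamma_N=0$. The vectors $u_m:=\gamma_{m-1}-\frac{m-1}m\gamma_m$ vanish for $m=1$ and for $m\notin\Gamma$, and $|u_m|\le C/n$. For $m\ge2$ let
\[
\theta_m:=\big(h(m-1)/m\big)^{-1/2}\sigma(Y_m)^{-1}u_m,\qquad\tilde\xi_m:=\xi_m-\theta_m .
\]
Define $\tilde\P$ by
\[
\log\frac{d\tilde\P}{d\P}=L:=\sum_{m\ge2}\Big(\theta_m\cdot\tilde\xi_m+\frac12|\theta_m|^2\Big).
\]
Under $\tilde\P$, the $\tilde\xi_m$ are independent standard Gaussian vectors. Let $\tilde\zeta_m$ be defined as $\zeta_m$, with $\tilde\xi_m$ in place of $\xi_m$. Then $Z_m:=Y_m-\gamma_m$ satisfies $Z_N=x$ and $Z_{m-1}=\frac{m-1}mZ_m+\tilde\zeta_m$. The proof of Lemma \ref{lem:Y}(i) gives $\|Z_m\|_r\le C\sqrt{mh}$. Here and below, norms are taken under $\tilde\P$. We claim that, in $\tilde\P$-probability,
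\begin{equation}\label{eq:claim}
sL\to J_\infty,\qquad sG\to0,\qquad sS\to J_\infty-I_\infty .
\end{equation}

Since $a^{-1}$ is Lipschitz,
\[
\frac s2\sum_m|\theta_m|^2=nJ+O\Big(n^{-1}\sum_{m\in\Gamma}|Z_m|\Big),
\]
and the remainder has $L^1$ norm $O(\sqrt s)$. The variance of $s\sum_m\theta_m\cdot\tilde\xi_m$ is $O(s)$. This proves the first limit. The second holds because
\[
Y_{m-1}-Y_m=\gamma_{m-1}-\gamma_m-Z_m/m+\tilde\zeta_m,
\]
so that $\|G\|_1\le C$.

For the third limit, put $\hat Y_m:=\gamma_{m-1}+\frac{m-1}mZ_m$. Then $sS=n\sum_mr_m(Y_m,Y_{m-1})$, and
\begin{equation}\label{eq:three}
r_m(Y_m,Y_{m-1})=r_m(Y_m,\hat Y_m)+\frac{\hat Y_m^\top B(Y_m)\tilde\zeta_m}{m-1}+\frac{\tilde\zeta_m^\top B(Y_m)\tilde\zeta_m}{2(m-1)} .
\end{equation}
The middle terms are martingale differences.

If $m\notin\Gamma$, then $Y_m=Z_m$ and \eqref{eq:three} has the form \eqref{eq:rexp}. Its first and third terms have $L^1$ norm at most $Ch^{3/2}m^{-1/2}$, and its middle term has variance at most $Ch^3$. These indices contribute $O(s)$ to $sS$ in $L^1$.

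If $m\in\Gamma$, the middle term has variance at most $Ch/n^2$, and the third term has $L^1$ norm at most $Ch/n$. Together they contribute $O(\sqrt s)$ to $sS$. Moreover $|V_m(\gamma_m,\gamma_{m-1})|\le C/n$, and
\[
V_m(Y_m,\hat Y_m)-V_m(\gamma_m,\gamma_{m-1})=(-Z_m/m,\,Z_m/m).
\]
The matrix of $r_m$ is bounded and Lipschitz, so
\[
|r_m(Y_m,\hat Y_m)-r_m(\gamma_m,\gamma_{m-1})|\le C(|Z_m|+|Z_m|^2)/n^2 .
\]
These differences also contribute $O(\sqrt s)$. Since $\sum_mr_m(\gamma_m,\gamma_{m-1})=J-I$, the claim \eqref{eq:claim} is proved.

By \eqref{eq:claim} and Lemma \ref{lem:w}, the event
\[
\mathcal A:=\{s\log w_N\ge J_\infty-I_\infty-\epsilon,\ \ sL\le J_\infty+\epsilon/2\}
\]
has $\tilde\P$-probability tending to one. Hence, for large $N$,
\[
\P(\mathcal A)=\tilde\E[e^{-L}\1_{\mathcal A}]\ge\tfrac12e^{-(J_\infty+\epsilon/2)/s}\ge e^{-(J_\infty+\epsilon)/s}.\qedhere
\]
\end{proof}

We can now prove the main results. Recall $p_*$ and $p_c$ from \eqref{eq:rho}.

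\begin{theorem}\label{thm:mom}
Let \Hs\ and \Hb\ hold.
\begin{enumerate}
\item[(i)] If $1\le p<p_*$, then $\sup_N\E[w_N^p]<\infty$.
\item[(ii)] If $p>p_*$, then there is $c>0$ such that $\E[w_N^p]\ge e^{cN}$ for all large $N$. The moment may be infinite.
\end{enumerate}
In particular, the variance of $w_N$ is bounded if $\rho<2$, and grows at least exponentially if $\rho>2$.
\end{theorem}
\begin{proof}
For (i), choose $p'\in(p,p_*)$. By Lemma \ref{lem:coer}, the triple $(p',0,1)$ is coercive. Apply Proposition \ref{prop:apriori}, in which $\Omega_N$ is now the whole space.

For (ii), we have $\rho>p/(p-1)$. So some discrete loop satisfies $p(J-I)>J$. Lemma \ref{lem:lower}, applied to this fixed loop with $n=1$, gives for large $N$
\[
\E[w_N^p]\ge\exp\big(h^{-1}\{p(J-I-\epsilon)-J-\epsilon\}\big).
\]
The expression in braces is positive for small $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:tail}
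Let \Hs\ and \Hb\ hold. If $t=t_N\to\infty$ and $\log t=o(N)$, then
\[
\frac{\log\P(w_N>t)}{\log t}\longrightarrow-p_c\in[-\infty,-1).
\]
\end{theorem}
\begin{proof}
Let $1\le p<p_c$. Lemma \ref{lem:coer}, Proposition \ref{prop:apriori} and \eqref{eq:Omega} provide events $\Omega_N$ with
\begin{equation}\label{eq:trunc}
\sup_N\E[w_N^p\1_{\Omega_N}]<\infty,\qquad\P(\Omega_N^c)\le Ce^{-cN}.
\end{equation}
Thus $\P(w_N>t)\le Ct^{-p}+Ce^{-cN}$. This proves the upper bound, and completes the proof if $\rho_c=1$.

Let $\rho_c>1$. Take a smooth loop $\gamma$, compactly supported in $(0,\infty)$, with $J_c>I_c$. For small $\epsilon>0$ set
\[
s:=(J_c-I_c-2\epsilon)/\log t,\qquad n:=s/h .
\]
Then $s\to0$ and $n\to\infty$. By \eqref{eq:riemann}, Lemma \ref{lem:lower} applies to $\gamma_m=\gamma(m/n)$. For large $N$ it yields
\[
\P(w_N>t)\ge t^{-(J_c+\epsilon)/(J_c-I_c-2\epsilon)} .
\]
Let $\epsilon\to0$, and note that the infimum of $J_c/(J_c-I_c)$ over such loops is $p_c$.
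\end{proof}

We turn to continuous time. The sampler of Delyon and Hu is
\[
dY^\circ_t=-\frac{Y_t^\circ}{T-t}\,dt+\sigma(Y_t^\circ)\,dW_t,\qquad Y^\circ_0=x .
\]
With all coefficients evaluated at $Y_t^\circ$, its weight is $w:=(2\pi T)^{-d/2}\exp(-|x|^2/(2T)+S^\circ+G^\circ)$, where
\begin{align*}
S^\circ&:=\int_0^T\frac{Y_t^{\circ\top}B\sigma\,dW_t}{T-t}+\int_0^T\Big(\frac{\operatorname{tr}(Ba)}{2(T-t)}-\frac{Y_t^{\circ\top}BY_t^\circ}{2(T-t)^2}\Big)dt,\\
G^\circ&:=\int_0^Tb^\top a^{-1}dY^\circ_t-\frac12\int_0^Tb^\top a^{-1}b\,dt .
\end{align*}
These integrals converge, because $Y_t^\circ/(T-t)$ is a martingale on $[0,T)$ and hence $\|Y_t^\circ\|_r\le C\sqrt{T-t}$. For $\sigma\in C_b^2$, It\^o's formula applied to $Y_t^{\circ\top}BY_t^\circ/(2(T-t))$ shows that $w$ is a constant multiple of the density in \cite[Section 4.2]{DH06}.

\begin{corollary}\label{cor:dh}
Assume in addition that $b$ is Lipschitz. Then $\log\P(w>t)/\log t\to-p_c$ as $t\to\infty$. In particular $\E[w^p]$ is finite for $1\le p<p_c$ and infinite for $p>p_c$.
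\end{corollary}
\begin{proof}
Take $\xi_m=h^{-1/2}(W_{T-(m-1)h}-W_{T-mh})$. We first show that $w_N\to w$ in probability. Fix $\epsilon>0$. On $[0,T-\epsilon]$, the recursion \eqref{eq:mdb} is the Euler scheme for $Y^\circ$, except for a factor $1+O(h/\epsilon)$ in the noise. The usual Gronwall argument gives convergence to $Y^\circ$, uniformly on this interval, in $L^2$. By \eqref{eq:rexp}, with $\tau=mh$ and $m\ge2$,
\[
\frac{r_m}{h}=-\frac{Y_m^\top BY_m}{2\tau^2}\,h+\frac{Y_m^\top B\zeta_m}{\tau}+\frac{\xi_m^\top\sigma^\top B\sigma\xi_m}{2\tau}\,h .
\]
For $mh>\epsilon$, replacing the last numerator by $\operatorname{tr}(Ba)$ changes the sum by a martingale whose variance is $O(h/\epsilon)$. So the parts of $S$ and $G$ with $mh>\epsilon$ converge in probability to the parts of $S^\circ$ and $G^\circ$ over $[0,T-\epsilon]$. The remaining parts of the sums have $L^1$ norm $O(\sqrt\epsilon)$, uniformly in $N$, by Lemma \ref{lem:Y}(i). The same holds for the remaining parts of the integrals. Since $Y_1\to0$ in probability, Lemma \ref{lem:w} gives $w_N\to w$.

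Fatou's lemma and \eqref{eq:trunc} now give $\E[w^p]<\infty$ for $p<p_c$. This proves the upper bound on the tail.

For the lower bound, suppose that $\P(w\ge t_k)<t_k^{-p}$ for some $p>p_c$ and some sequence $t_k\to\infty$. By the portmanteau theorem, we can choose increasing integers $N_k\ge k\log t_k$ with $\P(w_{N_k}\ge t_k)<t_k^{-p}$. This contradicts Theorem \ref{thm:tail}.
\end{proof}

\section{Convergence rate of the Monte Carlo estimator}

\begin{theorem}\label{thm:mc}
Let \Hs\ and \Hb\ hold, and let $M=M_N\to\infty$ with $\log M=o(N)$.
\begin{enumerate}
\item[(i)] If $\rho_c<2$, then $\sqrt M\,(\hat\phi_{N,M}-\phi_N)$ is bounded in probability.
\item[(ii)] If $\rho_c>1$, then
\[
\frac{\log|\hat\phi_{N,M}-\phi_N|}{\log M}\longrightarrow-\frac1{\max(2,\rho_c)}\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Step 1. Upper bounds.}
Let $1<p\le2$ with $p<p_c$, and take $\Omega_N$ as in \eqref{eq:trunc}. With probability at least $1-CMe^{-cN}$, which tends to one, all $M$ simulated paths lie in $\Omega_N$. In that case $\hat\phi_{N,M}$ is the average of $M$ copies of $w_N\1_{\Omega_N}$. By \eqref{eq:vbe} and \eqref{eq:trunc}, this average is within $CM^{-(1-1/p)}$ of its mean in $L^p$.

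Since $p_*>1$, Theorem \ref{thm:mom}(i) and H\"older's inequality give $\E[w_N\1_{\Omega_N^c}]\le Ce^{-cN}$. Therefore
\[
\hat\phi_{N,M}-\phi_N=O_\P\big(M^{-(1-1/p)}\big).
\]
If $\rho_c<2$, then $p_c>2$ and we take $p=2$. Otherwise we let $p\uparrow p_c$ and use $1-1/p_c=1/\rho_c$.

\smallskip\noindent{\bf Step 2. Lower bound.}
Let $\rho_c>1$. Fix $0<\alpha<1/p_c$ and put $t:=M^\alpha$. An interval of length $t/2$ is disjoint from $[0,t/2)$ or from $(t,\infty)$. The means $\phi_N$ are bounded, so $\P(w_N<t/2)\to1$. By Theorem \ref{thm:tail}, the concentration function $\mathcal Q$ of Appendix \ref{app} therefore satisfies
\[
1-\mathcal Q(w_N;t/2)\ge M^{-\alpha p_c-o(1)} .
\]
Take $0<\epsilon<(1-\alpha p_c)/2$ and $L:=M^{\alpha+(1-\alpha p_c)/2-\epsilon}$, so that $L\ge t/2$. By \eqref{eq:kr},
\[
\mathcal Q(M\hat\phi_{N,M};L)\le M^{-\epsilon+o(1)}\to0 .
\]
Hence, with probability tending to one,
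\[
|\hat\phi_{N,M}-\phi_N|\ge\frac L{2M}=\frac12M^{\alpha(1-p_c/2)-1/2-\epsilon}.
\]
Let $\epsilon\to0$. The exponent then tends to $-1/2$ as $\alpha\downarrow0$, and to $1/p_c-1=-1/\rho_c$ as $\alpha\uparrow1/p_c$. The larger of these two numbers is $-1/\max(2,\rho_c)$.
\end{proof}

\appendix
\section{Classical inequalities}\label{app}
Hardy's inequality states that, for any sequence with $y_0=0$,
\begin{equation}\label{eq:hardy}
\sum_{m\ge1}\frac{|y_m|^2}{m^2}\le4\sum_{m\ge1}|y_m-y_{m-1}|^2 .
\end{equation}
For a standard Gaussian vector $\xi$ in $\R^d$, $\ell\in\R^d$ and $0\le\beta\le1/4$,
\begin{equation}\label{eq:gauss}
\log\E e^{\ell\cdot\xi+\beta|\xi|^2}=\frac{|\ell|^2}{2(1-2\beta)}-\frac d2\log(1-2\beta)\le\frac{|\ell|^2}{2}+2\beta(|\ell|^2+d).
\end{equation}
Let $X_1,\dots,X_M$ be independent, identically distributed real random variables. If they are centred and $1\le p\le2$, the inequality of von Bahr and Esseen \cite{vBE65} gives
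\begin{equation}\label{eq:vbe}
\E|X_1+\dots+X_M|^p\le2M\,\E|X_1|^p .
\end{equation}
Write $\mathcal Q(X;l):=\sup_u\P(u\le X\le u+l)$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pet95} states that, for an absolute constant $C$ and all $0<l\le L$,
\begin{equation}\label{eq:kr}
\mathcal Q(X_1+\dots+X_M;L)\le\frac{CL}{l\sqrt{M\,(1-\mathcal Q(X_1;l))}} .
\end{equation}

\end{document}
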